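\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\Hull{\mathcal{H}}
\newcommand\1{\mathbf{1}}

\begin{document}

\title[Observable sets on the square lattice]{Observable sets for Schr\"odinger equations on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the observable sets for the Schr\"odinger and heat equations on
$\Z^2$ with a potential that has a limit at infinity. A set is observable, at one
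time or at all times, exactly when it passes two local tests: an arithmetic test,
and a connectivity test along diagonals. This settles the planar case of a problem
left open by Wan and Zhang. The main ingredient is a rigidity theorem of
Skolem--Mahler--Lech type: at every energy except the centre of the band, a lattice
eigenfunction of arbitrary growth that vanishes on a relatively dense set is an
exponential polynomial and vanishes on a periodic set. We also deduce that a discrete
harmonic function on $\Z^2$ which is bounded on a $\frac12$-thick set is constant.
The value $\frac12$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the sets from which a Schr\"odinger evolution on the
square lattice can be observed. For $u:\Z^2\to\C$ write
\[
Au(x):=\sum_{y\sim x}u(y),\qquad \Delta_{\rm disc}:=A-4,
\]
where the sum runs over the four neighbours of $x$. Given a bounded potential
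$V:\Z^2\to\R$, put $H=-\Delta_{\rm disc}+V$ and consider
\begin{equation}\label{eq:DS}
i\partial_tu=Hu,\qquad u(0)=u_0\in\ell^2(\Z^2).
\end{equation}

\begin{definition}
A set $E\subset\Z^2$ is \textbf{observable at time $T>0$} if there is $C>0$ such that
\begin{equation}\label{eq:obs}
\|u_0\|_{\ell^2}^2\le C\int_0^T\|\1_Ee^{-itH}u_0\|_{\ell^2}^2\,\d t
\qquad\text{for all }u_0\in\ell^2(\Z^2).
\end{equation}
It is \textbf{heat observable at time $T$} if the same holds with $e^{-tH}$ in place
of $e^{-itH}$.
\end{definition}

By duality, \eqref{eq:obs} says that \eqref{eq:DS} can be controlled exactly by a
source supported in $E$; see \cite{TW09}.

Wan and Zhang \cite{WZ25} solved the corresponding problem on $\Z$, for potentials
with a limit at infinity. There a set is observable if and only if its points in each
interval of some fixed length have differences that generate $\Z$. They call this
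the local arithmetic condition, or LAC. In higher dimensions they showed that
complements of finite sets are observable, and that the complement of a diagonal in
$\Z^2$ is not. They left the characterization open. We obtain it in dimension two.

We need some terminology. Let $Q_L(m):=\{x\in\Z^2:\|x-m\|_\infty\le L\}$. For
$\mu\in\C$, a \textbf{$\mu$-solution} is a function $u:\Z^2\to\C$ with $Au=\mu u$; no
growth condition is imposed. The value $\mu=0$ is the centre of the spectrum
$[-4,4]$ of $A$, and $\mu=4$ gives the harmonic functions. The \textbf{diagonals} of
$\Z^2$ are the level sets of
\[
s(x):=x_1+x_2\qquad\text{and}\qquad t(x):=x_1-x_2 .
\]

\begin{definition}
A \textbf{Bloch wave} is a nonzero $\mu$-solution of the form
$e^{i\theta\cdot x}p(x)$, where $\theta\in\R^2$ and $p$ is $q\Z^2$-periodic for some
$q\ge1$. An \textbf{arithmetic nodal set} is the zero set of a Bloch wave with
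$\mu\ne0$.
\end{definition}

Arithmetic nodal sets are periodic. Those of period $q$ are read off from the
eigenvectors of a $q^2\times q^2$ matrix, the Laplacian of the discrete torus
$(\Z/q\Z)^2$ with twisted boundary conditions. Whatever the period, the Bloch wave is
a sum of at most $44$ plane waves (Lemma~\ref{lem:44}).

\begin{definition}\label{def:LAC}
A set $E\subset\Z^2$ satisfies the \textbf{planar LAC} if there is $L\ge1$ such that
the following hold for every $m\in\Z^2$.
\begin{enumerate}
\item[(a)] No arithmetic nodal set contains $E\cap Q_L(m)$.
\item[(b)] There are points $x^0,\dots,x^n\in E\cap Q_L(m)$, with $n\ge0$, such that
$s(x^0)=s(m)$, $t(x^n)=t(m)$, and any two consecutive points lie on a common diagonal.
\end{enumerate}
\end{definition}

For $m\notin E$, condition (b) says that a bishop, stopping only on $E\cap Q_L(m)$,
can leave $m$ along one diagonal and return along the other.

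\begin{theorem}\label{thm:main}
Let $E\subset\Z^2$, and assume that $V(x)\to c\in\R$ as $|x|\to\infty$. The following
are equivalent:
\begin{enumerate}
\item[(i)] $E$ is observable at some time;
\item[(ii)] $E$ is observable at every time;
\item[(iii)] $E$ satisfies the planar LAC.
\end{enumerate}
\end{theorem}

\begin{remark}
On $\Z$, the nonempty zero sets of Bloch waves are the progressions $a+q\Z$ with
$q\ge2$. Thus (a) is the direct counterpart of the condition in \cite{WZ25}, while (b)
has no one-dimensional analogue. Neither condition implies the other, and (a) cannot be
replaced by asking that local differences generate $\Z^2$. On the other hand,
quasiperiodic sets of arbitrarily small density are observable. These examples are
given in Subsection~\ref{sec:examples}.
\end{remark}

On the real line, observability is equivalent to thickness \cite{HWW22,SSY25}. We
know of no characterization in $\R^2$; see \cite{GK26} for recent sufficient
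conditions. For discrete heat equations, approximate null-controllability from
equidistributed sets is studied in \cite{BJW26}. As on $\Z$, exact observability of
the heat equation is governed by the same condition as that of \eqref{eq:DS}.

\begin{theorem}\label{thm:heat}
Under the assumptions of Theorem~\ref{thm:main}, $E$ is heat observable at some time
if and only if it is heat observable at every time, and this happens if and only if
$E$ satisfies the planar LAC.
\end{theorem}

On $\Z$ the solutions at a given energy form a two-dimensional space, and their zeros
can be computed. On $\Z^2$ this space has infinite dimension, and one has to exclude
solutions that vanish on an aperiodic set, possibly of very small density. This is
done by the next theorem, which is the core of the paper. Call a set
\textbf{$L$-dense} if it meets every $Q_L(m)$, and \textbf{relatively dense} if it is
$L$-dense for some $L$. An \textbf{exponential polynomial} is a finite sum
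$\sum_zp_z(x)z^x$, where $z\in(\C\setminus\{0\})^2$, $z^x=z_1^{x_1}z_2^{x_2}$, and the
$p_z$ are polynomials.

\begin{theorem}\label{thm:rigid}
Let $\mu\in\C\setminus\{0\}$ and $L\ge1$. The $\mu$-solutions whose zero set is
$L$-dense span a finite-dimensional translation-invariant space $\U(\mu,L)$. In
particular they are exponential polynomials. Moreover, there is $q=q(\mu,L)$ such that
each of them vanishes on an $L$-dense $q\Z^2$-periodic set.
\end{theorem}

The Skolem--Mahler--Lech theorem \cite{Le53} says that the zero set of a linear
recurrence sequence is periodic up to a finite set. Theorem~\ref{thm:rigid} is a
statement of this kind for a partial difference equation, in which finite
dimensionality is a conclusion rather than a hypothesis. It fails for $\mu=0$, by
\eqref{eq:zero} below. It also fails on $\Z^3$, as the functions
$\sin(\pi x_1/2)w(x_2,x_3)$ show, where $w$ is any $\mu$-solution on $\Z^2$.

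Earlier work on the zeros of lattice eigenfunctions bounds the size of the support from
below; see \cite{BLMS22,Kry24,Li26,Wa26}. Theorem~\ref{thm:rigid} concerns their
structure. The closest structural result that we know is that of Kari and Szabados
\cite{KS20}, who decompose solutions taking finitely many integer values into sums of
periodic functions. Our proof starts from an observation of Buhovsky, Logunov,
Malinnikova and Sodin \cite{BLMS22}: next to a region where it vanishes, a solution is
a polynomial along each diagonal, up to signs. We use it to show that two solutions with
$L$-dense zero sets which agree on a large box agree everywhere, even if their zero sets
are unrelated. The idea of examining such pairs along the edge of the region where they
agree comes from symbolic dynamics \cite{BL97}.

Theorem~\ref{thm:rigid} also yields a Liouville theorem. As in \cite{WZ25}, a set $E$
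is \textbf{$\gamma$-thick} if for some $L$ one has
$|E\cap Q_L(m)|\ge\gamma|Q_L(m)|$ for all $m$.

\begin{theorem}\label{thm:liouville}
Let $u$ be harmonic on $\Z^2$ and bounded on a relatively dense set $E$.
\begin{enumerate}
\item[(i)] The function $u$ is an exponential polynomial.
\item[(ii)] If there is $L$ such that the differences of points of $E\cap Q_L(m)$
generate $\Z^2$ for every $m$, then $u$ is constant. This is the case whenever $E$ is
$\frac12$-thick.
\end{enumerate}
\end{theorem}

The value $\frac12$ cannot be lowered. Indeed, the harmonic function
$\sin(\pi x_1/2)(2+\sqrt3)^{x_2}$ vanishes on $2\Z\times\Z$, which is $\gamma$-thick
for every $\gamma<\frac12$. The theorem of \cite{BLMS22} states that a harmonic
function is constant if it is bounded on a proportion $1-\varepsilon$ of all large
squares centred at the origin, where $\varepsilon$ is a small absolute constant. We
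need information on all squares of a given size, so neither result contains the other.
Under our hypothesis the threshold is sharp, and sets of arbitrarily small density are
allowed in (ii).

We do not characterize the observable sets of $\Z^d$ for $d\ge3$, and we do not
estimate the constant in \eqref{eq:obs}.

Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:rigid}. In
Section~\ref{sec:3} we prove Theorems~\ref{thm:main} and~\ref{thm:heat} and give the
examples. Theorem~\ref{thm:liouville} is proved in Section~\ref{sec:4}.

\section{Zero sets of lattice eigenfunctions}\label{sec:2}

We write $Z(u)$ for the zero set of $u$, and $T^mu:=u(\cdot+m)$, $T_j:=T^{e_j}$.
Subsets of $\Z^2$ are viewed as points of the compact space $\{0,1\}^{\Z^2}$. The
$L$-dense sets form a compact subset $\D_L$. The \textbf{hull} $\Hull(E)$ is the
closure of the family of translates of $E$. Every finite window of a set in $\Hull(E)$
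is a translate of a window of $E$, so local conditions pass from $E$ to its hull.

We shall use the following standard consequence of the Jordan decomposition. A
finite-dimensional translation-invariant space of functions on $\Z^2$ is the direct
sum of the joint generalized eigenspaces of $T_1$ and $T_2$. The one with joint
eigenvalue $z$ consists of functions $p(x)z^x$, with $p$ a polynomial, and it contains
$z^x$. We put $\chi(z):=(\log|z_1|,\log|z_2|)$.

\subsection{Proof of Theorem~\ref{thm:rigid}}

Fix $\mu\ne0$ and $L\ge1$. In this section a solution means a $\mu$-solution. In the
coordinates $(s,t)$, the lattice consists of the integer pairs of equal parity, and
the equation reads
\begin{equation}\label{eq:diag}
u(s+1,t+1)+u(s+1,t-1)+u(s-1,t+1)+u(s-1,t-1)=\mu\,u(s,t).
\end{equation}
A \textbf{box} is a product $I\times J$ of finite intervals of integers in these
coordinates, and its \textbf{sides} are $|I|$ and $|J|$. Statements about a function
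on a box refer to the lattice points of the box. Put
\[
\ell:=4L+2,\qquad r:=\ell^3 .
\]
A box with both sides equal to $\ell$ contains some $Q_L(m)$, so it meets every
$L$-dense set. Both \eqref{eq:diag} and $L$-density are invariant under lattice
translations, under $s\mapsto-s$, and under the exchange of $s$ and $t$.

The first lemma is the observation from \cite{BLMS22} mentioned above. We need the
exact degree, and this is where the assumption $\mu\neq0$ enters.

\begin{lemma}\label{lem:edge}
Let $I$ be an interval of integers. Let $v$ be a solution which vanishes on
$\{-1,0\}\times I$ but not identically on $\{1\}\times I$. Then for every $k\ge1$
there is a polynomial $p_k$ of degree exactly $k-1$ such that
\[
v(k,t)=i^tp_k(t)\qquad\text{for all }t\in I\text{ with }t\equiv k\pmod2 .
\]
\end{lemma}

\begin{proof}
Put $p_{-1}=p_0=0$ and $\delta f(t):=f(t+1)-f(t-1)$. Suppose that $p_{k-1}$ and $p_k$
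have been found, where $k\ge0$, and write $v(k+1,t)=i^tf(t)$. If $t\equiv k\pmod 2$ and
$t\pm1\in I$, then \eqref{eq:diag} at $(k,t)$ gives
\[
\delta f(t)=-i\mu\,p_k(t)-\delta p_{k-1}(t).
\]
The operator $\delta$ is surjective on polynomials, and it lowers the degree of a
nonconstant polynomial by exactly one. Hence $f$ agrees, at the relevant points of $I$,
with a polynomial $p_{k+1}$ satisfying $\delta p_{k+1}=-i\mu p_k-\delta p_{k-1}$. For
$k=0$ this polynomial is constant, and it is nonzero by assumption. For $k\ge1$ the
right-hand side has degree exactly $k-1$, so $p_{k+1}$ has degree $k$.
\end{proof}

For a box $B$, let $B^+$ be the box obtained by extending both intervals by $\ell$ at
each end.

\begin{lemma}\label{lem:dim}
Let $E\in\D_L$, and let $B$ be a box with both sides at least $r$. The restrictions to
$B$ of the solutions that vanish on $E\cap B^+$ form a space of dimension at most $r^2$.
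\end{lemma}

\begin{proof}
Fix a box $B_0\subset B$ with both sides equal to $r$. It suffices to show that a
solution $v$ which vanishes on $E\cap B^+$ and on $B_0$ vanishes on $B$.

Let $B'$ be maximal among the boxes between $B_0$ and $B$ on which $v$ vanishes.
Suppose that $B'\ne B$. Then one more segment can be added to $B'$ inside $B$, and $v$
is not identically zero on that segment. Using the symmetries, we may assume that the
segment is $\{1\}\times I$, that $|I|\ge r$, and that $\{-1,0\}\times I\subset B'$.
By Lemma~\ref{lem:edge}, the number of zeros of $v$ in $[1,\ell]\times I$ is at most
\[
\sum_{k=1}^\ell(k-1)<\ell^2 .
\]
But $[1,\ell]\times I$ lies in $B^+$ and contains $\ell^2$ disjoint boxes with sides
$\ell$, each of which meets $E$. This is a contradiction.
\end{proof}

The next lemma is the key step. The two solutions in it need not have a single zero in
common outside $\Omega$, so their difference cannot be treated by counting zeros.

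\begin{lemma}\label{lem:determ}
There is a box $\Omega$, depending only on $L$, with the following property. If two
solutions $u,u'$ have $L$-dense zero sets and agree on $\Omega$, then $u=u'$.
\end{lemma}

\begin{proof}
Put
\[
w:=2r^2+1,\qquad B:=[1,w]\times[0,2w],\qquad n:=w\cdot4^{|B^+|},
\]
and let $\Omega$ be a box with both sides equal to $4n+2w+2$. Suppose that
$v:=u-u'$ is not identically zero. Enlarge $\Omega$ one segment at a time, visiting its
four sides cyclically, and stop at the first segment on which $v$ does not vanish
identically. Using the symmetries, we may assume that $v$ satisfies the hypotheses of
Lemma~\ref{lem:edge} on an interval $I\supset[0,4n+2w]$.

For $0\le j<n$ define $u_j(s,t):=u(s,t+4j)$, and define $u_j'$ and $v_j$ in the same
way. The pair
\[
\bigl(Z(u_j)\cap B^+,\ Z(u_j')\cap B^+\bigr)
\]
takes at most $4^{|B^+|}$ values. Hence it is constant on a set $J$ of $w$ indices. By
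Lemma~\ref{lem:dim}, the functions $u_j|_B$ with $j\in J$ span a space of dimension at
most $r^2$, and so do the functions $u'_j|_B$. Since $w>2r^2$, the $w$ functions
$v_j|_B$, $j\in J$, are linearly dependent.

On the other hand, Lemma~\ref{lem:edge} gives
\[
v_j(w,t)=i^tp_w(t+4j),\qquad t=1,3,\dots,2w-1,
\]
where $p_w$ has degree exactly $w-1$. The derivatives $p_w^{(k)}$, $0\le k<w$, are
linearly independent, and
\[
p_w(t+4j)=\sum_{k=0}^{w-1}\frac{(4j)^k}{k!}\,p_w^{(k)}(t).
\]
By the Vandermonde determinant, the polynomials $p_w(\cdot+4j)$, $j\in J$, are linearly
independent. They have degree $w-1$, so their restrictions to $w$ points are still
independent. This is a contradiction.
\end{proof}

Let $K_E$ be the space of solutions that vanish on $E$. By Lemma~\ref{lem:determ},
$K_E$ has finite dimension for $E\in\D_L$. We shall use the following duality.
\begin{quote}
$(\ast)$ A linear functional on $\C^{\Z^2}$ which involves only finitely many values
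and vanishes on $K_E$ is a finite linear combination of the functionals
$u\mapsto u(x)$, $x\in E$, and $u\mapsto(Au-\mu u)(x)$, $x\in\Z^2$.
\end{quote}
Indeed, $\C^{\Z^2}$ is the algebraic dual of the space of functionals involving
finitely many values. So a functional outside the span of the listed ones is separated
from that span by some $u\in\C^{\Z^2}$, and this $u$ lies in $K_E$.

\begin{lemma}\label{lem:usc}
Every $E\in\D_L$ has a neighbourhood in $\D_L$ on which $K_{E'}\subset K_E$.
\end{lemma}

\begin{proof}
Choose a basis of the functionals on $\C^\Omega$ that annihilate $K_E|_\Omega$, and
apply $(\ast)$ to each of them. Only a finite set $F\subset E$ of evaluation points
occurs. The sets $E'\in\D_L$ containing $F$ form a neighbourhood of $E$. If $E'$ is
such a set and $u\in K_{E'}$, then all the basis functionals vanish on $u$. Hence $u$
agrees on $\Omega$ with some $u'\in K_E$, and $u=u'$ by Lemma~\ref{lem:determ}.
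\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\mathcal Z$ be the set of solutions with $L$-dense zero set. By
Lemma~\ref{lem:usc} and the compactness of $\D_L$, there are
$E_1,\dots,E_k\in\D_L$ such that
\[
\mathcal Z=K_{E_1}\cup\dots\cup K_{E_k}.
\]
So the span $\U(\mu,L)$ of $\mathcal Z$ has finite dimension. It is invariant under
translations because $\mathcal Z$ is, and hence it consists of exponential polynomials.

We may assume that none of the spaces $K_{E_j}$ contains another. A complex vector space
is not a finite union of proper subspaces, so the $K_{E_j}$ are exactly the maximal
linear subspaces contained in $\mathcal Z$. Translations therefore permute them. With
$q=k!$, each $K_{E_j}$ is invariant under $q\Z^2$, so its elements vanish on
$E_j+q\Z^2$.
\end{proof}

\subsection{Periodic zero sets}

The periodic set in Theorem~\ref{thm:rigid} need not contain the set on which the
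solution was assumed to vanish. This can be arranged by passing to the hull.

\begin{lemma}\label{lem:bloch}
Let $\mu\ne0$ and $E\in\D_L$, and let $\V$ be a translation-invariant linear space of
$\mu$-solutions. Suppose that a nonzero element of $\V$ vanishes on some set in
$\Hull(E)$. Then there are $E''\in\Hull(E)$, $q\ge1$ and a nonzero $\varphi\in\V$ such
that $\varphi$ vanishes on $E''$ and is an eigenfunction of $T_1^q$ and $T_2^q$.
\end{lemma}

\begin{proof}
The function $\nu(E'):=\dim(K_{E'}\cap\V)$ on $\Hull(E)$ is invariant under
translations, and it is upper semicontinuous by Lemma~\ref{lem:usc}. So $\{\nu\ge1\}$
is a nonempty compact invariant set. Let $X$ be a minimal nonempty closed invariant
subset of it. The set of points of $X$ where $\nu|_X$ takes its least value is open in
$X$ and invariant. By minimality it is all of $X$.

Since $\nu$ is constant on $X$, Lemma~\ref{lem:usc} shows that
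$E'\mapsto K_{E'}\cap\V$ is locally constant on $X$. This map thus takes finitely many
values, and translations permute them. Fix $E''\in X$. For some $q\ge1$, the nonzero
finite-dimensional space $K_{E''}\cap\V$ is invariant under the commuting operators
$T_1^q$ and $T_2^q$. Take for $\varphi$ a common eigenvector.
\end{proof}

\section{Observable sets on the square lattice}\label{sec:3}

\subsection{The free equation}

We begin with two general reductions. The equivalences in the first are essentially
contained in \cite{WZ25}; we include a short proof.

\begin{lemma}\label{lem:time}
Let $H$ be bounded and self-adjoint on $\ell^2(\Z^2)$. Observability of $E$ at some
time, observability at every time, heat observability at some time, and heat
observability at every time are equivalent. They fail if and only if there are unit
vectors $f_n$ and a number $\lambda\in\R$ such that
\begin{equation}\label{eq:quasi}
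\|(H-\lambda)f_n\|_{\ell^2}\to0,\qquad\|\1_Ef_n\|_{\ell^2}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By Miller's theorem \cite[Theorem~5.1]{M05}, $E$ is observable at some time if and only
if there is $M>0$ such that
\[
\|f\|^2\le M\|(H-\lambda)f\|^2+M\|\1_Ef\|^2
\qquad\text{for all }f\in\ell^2(\Z^2),\ \lambda\in\R .
\]
Since $H$ is bounded, the energies in a sequence violating this estimate are bounded.
So the failure of the estimate is equivalent to \eqref{eq:quasi}.

Now suppose that observability or heat observability fails at one time $T$. Then there
are unit vectors $f_n$ such that the entire functions $F_n(\tau):=\1_Ee^{-\tau H}f_n$
tend to zero in $L^2$ on the segment $[0,iT]$ or $[0,T]$. For any unit vectors $g_n$,
the functions $\langle F_n(\tau),g_n\rangle$ are bounded by $e^{|\tau|\|H\|}$. By
Montel's theorem and the identity theorem, they tend to zero locally uniformly in $\C$.
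As the $g_n$ are arbitrary, $\|F_n\|\to0$ locally uniformly. Hence both inequalities
fail at every time.
\end{proof}

From now on we simply say that $E$ is observable for $H$. The second reduction is a
standard combination of Shnol's argument and the method of limit operators
\cite{RRS04}.

\begin{lemma}\label{lem:limit}
A set $E$ is not observable for $-\Delta_{\rm disc}$ if and only if, for some
$\mu\in\R$, a nonzero $\mu$-solution of polynomial growth vanishes on some
$E'\in\Hull(E)$.
\end{lemma}

\begin{proof}Suppose that $E$ is not observable. By Lemma~\ref{lem:time} there are unit vectors $f_n$
and $\mu\in\R$ such that $g_n:=|(A-\mu)f_n|^2+\1_E|f_n|^2$ satisfies
$\sum_xg_n(x)\le\varepsilon_n$, where $0<\varepsilon_n\to0$. Put
$\rho(x):=(1+|x|)^{-3}$, $C:=2\sum_x\rho(x)$, and
\[
\Phi_n(y):=\sum_x\rho(x)\bigl(|f_n(y+x)|^2+\varepsilon_n^{-1}g_n(y+x)\bigr).
\]
Then $\sum_y\Phi_n(y)\le C\sum_y|f_n(y)|^2$. Hence there is $y_n$ with $f_n(y_n)\ne0$
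and $\Phi_n(y_n)\le C|f_n(y_n)|^2$. The functions $u_n:=f_n(y_n+\cdot)/f_n(y_n)$ satisfy
\[
u_n(0)=1,\qquad|u_n|^2\le C/\rho,\qquad
|(A-\mu)u_n|^2+\1_{E-y_n}|u_n|^2\le C\varepsilon_n/\rho .
\]
Along a subsequence, $u_n\to u$ pointwise and $E-y_n\to E'$. These limits have the
required properties.

Conversely, let $u$ and $E'$ be as in the statement, and put
$S(R):=\sum_{x\in Q_R(0)}|u(x)|^2$. Since $S$ grows at most polynomially,
$S(R+1)/S(R-1)\to1$ along a sequence $R\to\infty$. The function $f:=\1_{Q_R(0)}u$
satisfies
\[
\|f\|^2=S(R),\qquad\|(A-\mu)f\|^2\le C\bigl(S(R+1)-S(R-1)\bigr).
\]
Since $E'\in\Hull(E)$, a translate of $f$ vanishes on $E$. After normalization, these
translates satisfy \eqref{eq:quasi} with $\lambda=4-\mu$.
\end{proof}

The solutions with $\mu=0$ are explicit. Write $u=(-1)^{x_1}f$. Then $Au=0$ says that
\[
f(s+1,t+1)-f(s+1,t-1)-f(s-1,t+1)+f(s-1,t-1)=0 .
\]
Treating the two parities of $s$ separately, we see that the $0$-solutions are exactly
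the functions
\begin{equation}\label{eq:zero}
u(x)=(-1)^{x_1}\bigl(g(s(x))-h(t(x))\bigr),\qquad g,h:\Z\to\C .
\end{equation}

\begin{lemma}\label{lem:bishop}
Fix $L$ and $m$. If condition \textup{(b)} holds at $m$, then every $0$-solution that
vanishes on $E\cap Q_L(m)$ vanishes at $m$. If it fails, then there is a $0$-solution
$u$ that vanishes on $E\cap Q_L(m)$ and satisfies $|u|\le1$ and $|u(m)|=1$.
\end{lemma}

\begin{proof}
At a zero $x$ of \eqref{eq:zero} we have $g(s(x))=h(t(x))$. This common value is the
same at two zeros on a common diagonal. So a chain as in (b) gives
$g(s(m))=h(t(m))$, that is, $u(m)=0$.

Suppose that (b) fails. Let $\mathcal C$ be the set of points of $E\cap Q_L(m)$ that
can be reached by a chain starting on the diagonal $s=s(m)$. Put
$S:=\{s(m)\}\cup s(\mathcal C)$ and $S':=t(\mathcal C)$. For $x\in E\cap Q_L(m)$, the
conditions $s(x)\in S$ and $t(x)\in S'$ are both equivalent to $x\in\mathcal C$.
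Moreover $t(m)\notin S'$. Take $g=\1_S$ and $h=\1_{S'}$ in \eqref{eq:zero}.
\end{proof}

To obtain one length $L$ for all periods in condition (a), we use a theorem of Beukers
and Smyth \cite{BS02}. If the Newton polygon of $f\in\C[z_1^{\pm1},z_2^{\pm1}]$ has
area $a$, then the curve $f=0$ contains either at most $22a$ points whose coordinates
are roots of unity, or infinitely many. In the second case it contains a translate of a
one-dimensional subtorus \cite{La65}.

\begin{lemma}\label{lem:44}
A Bloch wave $\varphi$ with $\mu\ne0$ is a linear combination of at most $44$ functions
$e^{i\xi\cdot x}$ with $\xi\in\R^2$. Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:growth}
|\varphi(m+x)|\le C(1+|x|)^{86}\max_{Q_{43}(m)}|\varphi|,\qquad m,x\in\Z^2 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the periodic factor, we get $\varphi=e^{i\theta\cdot x}\sum_zc_zz^x$, where
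the coordinates of each $z$ are roots of unity. If $c_z\ne0$, then $z$ is a zero of
\[
f(z):=\sum_{j=1}^2\bigl(e^{i\theta_j}z_j+e^{-i\theta_j}z_j^{-1}\bigr)-\mu .
\]
The Newton polygon of $f$ has area $2$. Suppose that $f(\alpha\tau^k,\beta\tau^l)$
vanishes identically in $\tau$, where $\alpha\beta\neq0$ and $(k,l)\ne(0,0)$. If $kl=0$,
the nonconstant terms cannot cancel. If $kl\ne0$, the constant term is $-\mu\neq0$. So
the curve contains no translate of a one-dimensional subtorus, and at most $44$ of the
$c_z$ are nonzero.

Next let $F(k)=\sum_{j=1}^{44}c_j\zeta_j^k$ with $|\zeta_j|=1$, and let
$M:=\max_{0\le k\le43}|F(k)|$. Define $F_0:=F$ and
$F_{j}(k):=F_{j-1}(k+1)-\zeta_jF_{j-1}(k)$. Then $F_{44}=0$, and for $0\le j\le43$,
\[
|F_j(0)|\le2^jM,\qquad|F_j(k)|\le|F_j(0)|+\sum_{|k'|\le|k|}|F_{j+1}(k')| .
\]
Downward induction gives $|F(k)|\le C(1+|k|)^{43}M$. Applying this in each variable
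gives \eqref{eq:growth}.
\end{proof}

\begin{proposition}\label{prop:free}
A set $E\subset\Z^2$ is observable for $-\Delta_{\rm disc}$ if and only if it satisfies
the planar LAC.
\end{proposition}

\begin{proof}
Assume that $E$ satisfies the planar LAC with length $L$. Then so does every set in
$\Hull(E)$, and by (b) all these sets are $L$-dense. Suppose that $E$ is not
observable, and take $\mu$, $u$ and $E'$ from Lemma~\ref{lem:limit}. If $\mu=0$, then
$u\equiv0$ by Lemma~\ref{lem:bishop}, a contradiction. If $\mu\ne0$, apply
Lemma~\ref{lem:bloch} to the space of $\mu$-solutions of polynomial growth. The
resulting $\varphi$ has polynomial growth, so its eigenvalues for $T_1^q$ and $T_2^q$
have modulus one. Thus $\varphi$ is a Bloch wave. It vanishes on $E''\in\Hull(E)$,
which contradicts (a).

Conversely, assume that the planar LAC fails. Each of the conditions (a) and (b)
persists when $L$ increases. So one of them fails for every $L$, at some point $m_L$.

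If it is (b), let $u_L$ be the function from Lemma~\ref{lem:bishop}, translated so that
$m_L$ becomes the origin. If it is (a), there is a Bloch wave $\varphi_L$ with eigenvalue
$\mu_L\in[-4,4]\setminus\{0\}$ that vanishes on $E\cap Q_L(m_L)$. In that case let $u_L$
be $\varphi_L(m_L+\cdot)$, normalized so that its maximum modulus on $Q_{43}(0)$ is one.
This is possible by \eqref{eq:growth}.

In both cases the $u_L$ obey a common polynomial bound, have maximum modulus one on
$Q_{43}(0)$, and vanish on $(E-m_L)\cap Q_L(0)$. Along a subsequence they converge to a
nonzero $\mu$-solution of polynomial growth, with $\mu\in\R$, which vanishes on a set in
$\Hull(E)$. By Lemma~\ref{lem:limit}, $E$ is not observable.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:heat}}

Put $W:=V-c$, so that $W(x)\to0$ as $|x|\to\infty$ and multiplication by $W$ is compact.
We first rule out eigenfunctions of $H$ that vanish on $E$. Unlike its one-dimensional
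counterpart, the planar LAC does not exclude exponentially growing solutions that vanish
on $E$. Theorem~\ref{thm:rigid} shows that only finitely many growth rates occur, and
this is enough.

\begin{lemma}\label{lem:hidden}
If $E$ satisfies the planar LAC, then no eigenfunction of $H$ in $\ell^2(\Z^2)$ vanishes
on $E$.
\end{lemma}

\begin{proof}
Let $L$ be the length in the planar LAC. Suppose that $0\ne\psi\in\ell^2(\Z^2)$,
$H\psi=\lambda\psi$ and $\psi|_E=0$. Then $A\psi=(\mu+W)\psi$ with
$\mu:=4+c-\lambda\in\R$.

We choose $\beta\in(-\frac12,\frac12)$ as follows. If $\mu=0$, take $\beta=0$. If
$\mu\ne0$, only finitely many exponentials $z^x$ belong to $\U(\mu,L)$, and we require
that none of the nonzero vectors $\chi(z)$ be parallel to $(1,\beta)$. Put
\[
\eta(x):=x_1+\beta x_2,\qquad K:=|\mu|+\|W\|_\infty+3,\qquad\Lambda:=4K^2 .
\]
By the equation at $x+e_1$, one of the points $x+e_1$, $x+2e_1$, $x+e_1\pm e_2$ has
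$|\psi|\ge|\psi(x)|/K$. Each of these steps increases $\eta$ by at least $\frac12$.
Starting from $x^0$ with $\psi(x^0)\ne0$, we obtain points $x^k$ with
\[
|\psi(x^k)|\ge K^{-k}|\psi(x^0)|,\qquad\eta(x^k)\ge\eta(x^0)+k/2 .
\]
Since $\psi$ tends to zero at infinity, the function
\[
y\longmapsto|\psi(y)|\,\Lambda^{-|\eta(y)-\eta(x^k)|}
\]
attains its maximum, at a point $y_k$ say. This maximum is at least $K^{-k}|\psi(x^0)|$,
while the value at any fixed $y$ is $O((2K)^{-k})$. Hence $|y_k|\to\infty$. By
maximality, $u_k:=\psi(y_k+\cdot)/\psi(y_k)$ satisfies
$|u_k(x)|\le\Lambda^{|\eta(x)|}$. Passing to a subsequence, we obtain a $\mu$-solution
$u$ which vanishes on some $E'\in\Hull(E)$ and satisfies
\[
u(0)=1,\qquad|u(x)|\le\Lambda^{|\eta(x)|}.
\]

If $\mu=0$, this contradicts Lemma~\ref{lem:bishop}. If $\mu\ne0$, then
$u\in\U(\mu,L)$; write $u=\sum_zp_z(x)z^x$ with all $p_z\ne0$. Each $z^x$ lies in the
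span of the translates of $u$, so it is $O(\Lambda^{|\eta(x)|})$. Thus $\chi(z)\cdot x$
is bounded above on the strip $|\eta(x)|\le1$, which forces $\chi(z)$ to be a multiple
of $(1,\beta)$. By the choice of $\beta$, $\chi(z)=0$. Therefore $u$ has polynomial
growth. By Lemma~\ref{lem:limit}, this contradicts Proposition~\ref{prop:free}.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:heat}]
By Lemma~\ref{lem:time}, it suffices to show that a sequence as in \eqref{eq:quasi}
exists if and only if the planar LAC fails.

Suppose that the planar LAC fails. By Proposition~\ref{prop:free}, there is such a
sequence $f_n$ for $-\Delta_{\rm disc}$. This operator has no eigenvalues, so
$f_n\rightharpoonup0$ weakly, and hence $\|Wf_n\|\to0$. Thus \eqref{eq:quasi} holds for
$H$, with $\lambda$ shifted by $c$.

Now suppose that the planar LAC holds and that $f_n$ satisfies \eqref{eq:quasi} for $H$.
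Any weak limit $\psi$ of a subsequence satisfies $H\psi=\lambda\psi$ and $\psi|_E=0$. By
Lemma~\ref{lem:hidden}, $\psi=0$. Hence $\|Wf_n\|\to0$, and $f_n$ satisfies
\eqref{eq:quasi} for $-\Delta_{\rm disc}$ at the energy $\lambda-c$. This contradicts
Proposition~\ref{prop:free}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
The set $E=\{x:x_1\ne x_2\}$ from \cite{WZ25} violates (b), because it misses the
diagonal $t=0$. It satisfies (a): for large $L$, each $E\cap Q_L(m)$ contains a
translate of $Q_{43}(0)$, and \eqref{eq:growth} applies.
\end{example}

\begin{example}
Let $E=\{x:\ 2\mid x_1\text{ or }3\mid x_2\}$. This is the zero set of the Bloch wave
$\sin(\pi x_1/2)\sin(\pi x_2/3)$, with $\mu=1$. So (a) fails, although $E$ has density
$\frac23$ and its local differences generate $\Z^2$. Condition (b) holds. Indeed, for
$m\notin E$ choose $b\in\{1,3,5\}$ with $3\mid m_2+b-1$, and use the chain
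$m+(1,-1)$, $m+(b+1,b-1)$, $m+(b,b)$.
\end{example}

\begin{example}
Let $1,\alpha_1,\alpha_2$ be rationally independent, and let $J\subset\R/\Z$ be a
nonempty open arc, however short. Then $E=\{x:\alpha\cdot x\in J\}$ satisfies the planar
LAC. To see this, we exclude the obstructions in Lemma~\ref{lem:limit}.

The set $E$ is relatively dense, and each $E'\in\Hull(E)$ contains
$\{x:\omega+\alpha\cdot x\in J\}$ for some $\omega$. In particular $E'$ meets every
coset of every $q\Z^2$, so Lemma~\ref{lem:bloch} excludes $\mu\neq0$.

Now let \eqref{eq:zero} vanish on $E'$, and let $k$ be an integer such that
$J\cap(J-k(\alpha_1+\alpha_2))\ne\emptyset$. Since $\alpha_1-\alpha_2$ is irrational,
every diagonal $s=s_0$ contains a point $x$ with $x,\,x+(k,k)\in E'$. Hence
$g(s_0+2k)=g(s_0)$. These integers $k$ meet every arithmetic progression, so they
generate $\Z$. Thus $g$ depends only on parity. Every diagonal $t=t_0$ meets $E'$, so
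$h=g$, and the solution is zero.
\end{example}

\section{Harmonic functions bounded on a relatively dense set}\label{sec:4}

Theorem~\ref{thm:rigid} has the following local form.

\begin{proposition}\label{prop:local}
Let $\mu\ne0$ and $L\ge1$. There are a nonzero polynomial $D$ in one variable and
constants $R,C$ such that, for every $E\in\D_L$ and every $\mu$-solution $u$,
\[
|D(T_j)u(m)|\le C\max_{E\cap Q_R(m)}|u|,\qquad m\in\Z^2,\quad j=1,2 .
\]
\end{proposition}

\begin{proof}
Let $D$ be the product of the characteristic polynomials of $T_1$ and $T_2$ on
$\U(\mu,L)$. For $E\in\D_L$, the functionals $u\mapsto D(T_j)u(0)$ vanish on $K_E$. By
$(\ast)$, on $\mu$-solutions they are linear combinations of the values of $u$ on a
finite set $F\subset E$. The same identities serve for every set containing $F$. By
compactness, finitely many of them cover $\D_L$. This proves the estimate for $m=0$, and
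the general case follows by translation.
\end{proof}

We also need the following fact. It is known from the theory of Harnack curves, but it
has a direct proof.

\begin{lemma}\label{lem:two}
For each $(a,b)\in\R^2\setminus\{0\}$, there are at most two points $z$ such that
$\chi(z)=(a,b)$ and $z^x$ is harmonic. If $\chi(z)=0$ and $z^x$ is harmonic, then
$z=(1,1)$.
\end{lemma}

\begin{proof}
Write $z=(e^{a+i\theta_1},e^{b+i\theta_2})$. Harmonicity means that
$(z_1-1)^2/z_1=-(z_2-1)^2/z_2$. Taking real parts, imaginary parts and moduli, we get
\begin{gather*}
\cosh a\cos\theta_1+\cosh b\cos\theta_2=2,\qquad
\sinh a\sin\theta_1+\sinh b\sin\theta_2=0,\\
\cosh a-\cos\theta_1=\cosh b-\cos\theta_2 .
\end{gather*}
The first and third equations determine $\cos\theta_1$ and $\cos\theta_2$. If $b\ne0$,
the second determines $\sin\theta_2$ from $\sin\theta_1$, which leaves at most two
points. The case $a\ne0$ is symmetric. If $a=b=0$, the first equation gives $z=(1,1)$.
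\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
For (i), apply Proposition~\ref{prop:local} with $\mu=4$. The harmonic functions
$D(T_j)u$ are bounded on $\Z^2$, so they are constant by the classical Liouville theorem.
Hence $(T_j-1)D(T_j)u=0$ for $j=1,2$. It follows that the translates of $u$ span a
finite-dimensional space $\mathcal W$, and that $u=\sum_zp_z(x)z^x$ with all $p_z\ne0$.
Each $z^x$ lies in $\mathcal W$ and is therefore harmonic.

For (ii), suppose first that some $\chi(z)$ is nonzero, and let $\chi$ be one of these
vectors with the greatest Euclidean length. Let $\V\subset\mathcal W$ be the sum of the
generalized eigenspaces with $\chi(z)=\chi$. Write $u=u_1+u_2$, where $0\ne u_1\in\V$ and
$u_2$ collects the other terms. Choose lattice points $m_n$ within distance one of
$n\chi$, and fix a norm on $\mathcal W$. Every other vector $\chi(z)$ satisfies
$\chi(z)\cdot\chi<|\chi|^2$. So there are $N$ and $\kappa<|\chi|^2$ such that, for large
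$n$,
\[
\|T^{m_n}u_1\|\ge n^{-N}e^{n|\chi|^2},\qquad\|T^{m_n}u_2\|\le n^Ne^{n\kappa}.
\]
Along a subsequence, $T^{m_n}u/\|T^{m_n}u\|$ converges to a nonzero $v\in\V$, and
$E-m_n$ converges to some $E'\in\Hull(E)$. Since $u$ is bounded on $E$ and
$\|T^{m_n}u\|\to\infty$, the function $v$ vanishes on $E'$.

Lemma~\ref{lem:bloch} now gives a nonzero $\varphi\in\V$ which vanishes on some
$E''\in\Hull(E)$ and is an eigenfunction of $T_1^q$ and $T_2^q$. The polynomial
coefficients of such an eigenfunction are periodic, hence constant. By
Lemma~\ref{lem:two}, $\varphi$ is a combination of at most two exponentials. It has a
zero, so $\varphi=\alpha z^x+\alpha'(z')^x$ with $z\ne z'$ and $\alpha\alpha'\ne0$.
Therefore $(z/z')^{x-y}=1$ for all $x,y\in E''$. These differences generate $\Z^2$, so
$z=z'$. This is a contradiction.

Thus all $\chi(z)$ vanish, and $u$ is a polynomial by Lemma~\ref{lem:two}. Let $P$ be its
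top homogeneous part, and suppose that its degree $k$ is positive. Given $\omega\in\R^2$,
choose $x_n\in E$ at bounded distance from $n\omega$. Then
$u(x_n)=n^kP(\omega)+O(n^{k-1})$ is bounded, so $P(\omega)=0$. This is impossible for all
$\omega$, and hence $u$ is constant.

Finally, let $E$ be $\frac12$-thick with length $L$, and put $n:=2L+1$ and $k:=n+2$.
Since $n$ is odd, every $n\times n$ square contains at least $(n^2+1)/2$ points of $E$.
So every $kn\times kn$ square contains at least $k^2(n^2+1)/2$ of them. A proper subgroup
of $\Z^2$ omits $e_1$ or $e_2$, so any of its cosets has at most $kn(kn+1)/2$ points in
such a square. As $k>n$, the second number is smaller than the first. Hence the
differences of points of $E$ in each $kn\times kn$ square generate $\Z^2$.
\end{proof}

\end{document}
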